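\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}\def\ri{{\rm i}}\def\pa{\partial}\def\om{\omega}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cX}{\mathcal X}
\newcommand{\What}{\widehat W}\newcommand{\Shat}{\widehat S}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Exact Traveling Solitons in Periodic Media]{Exact Traveling Solitons in the Periodic Nonlinear Schr\"odinger Equation for a Dense Set of Potentials}
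\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one dimensional focusing cubic Schr\"odinger equation with time independent periodic coefficients. A pulse traveling through such a medium resonates with a Bloch wave in every spectral band, and the known constructions give approximate pulses or pulses with oscillatory tails. We prove that exact, exponentially localized traveling solitons exist for a dense set of potentials. Any trigonometric polynomial, of arbitrary contrast, can be changed by at most $e^{-1/\eps}$, and the constant nonlinearity coefficient by $O(\eps^2)$, so that the resulting analytic periodic medium carries a soliton of width $\eps$ which travels forever without radiating. The infinitely many resonances are canceled by the Fourier coefficients of the medium. These are determined by an implicit function argument at a complex singularity of the soliton.
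\end{abstract}
\maketitle

\section{Introduction}

Whether a localized pulse can cross a periodic structure without loss is a basic question for light in photonic crystals and for condensates in optical lattices. The standard model is the periodic nonlinear Schr\"odinger equation (PNLS)
\begin{equation}\label{E:PNLS}
\ri\pa_tu+\pa_x^2u-V(x)u-\sigma(x)|u|^2u=0,\qquad x,t\in\R,
\end{equation}
with real $2\pi$-periodic $V$ and $\sigma$. A \emph{traveling soliton} of \eqref{E:PNLS} is a nonzero solution which decays exponentially in $x$ and satisfies
\begin{equation}\label{E:TW}
u(x+2\pi,t+T)=e^{\ri\vartheta_0}u(x,t)\qquad\text{for some }T>0,\ \vartheta_0\in\R .
\end{equation}

Approximate traveling solitons are well understood. The coupled mode equations have explicit families of them \cite{AW89}. These equations were justified for small contrast in \cite{GWH01,SU01}. For finite contrast they were derived by Dohnal \cite{D14} and justified by Dohnal and Helfmeier \cite{DH17}, whose paper is our starting point. Narrow solitons in a slowly varying potential move like particles, see e.g. \cite{FGJS04}. All of these approximations hold on long but finite time intervals.

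Exact solutions meet an obstruction. A Bloch wave with wavenumber $k$ in the band $\om_n(k)$ satisfies \eqref{E:TW} if $2\pi k-T\om_n(k)\in\vartheta_0+2\pi\Z$. The left hand side increases by $2\pi$ across the Brillouin zone. Hence every band contains a resonant wave, whatever the potential. For this reason Pelinovsky and Schneider \cite{PS08} argued that traveling solitons should not exist in general. They constructed pulses with small oscillatory tails on large finite intervals, and \cite{DPS23} contains such a result for a wave equation with finite contrast. Formal computations of the emitted radiation can be found in \cite{KM89,AG05}. For \emph{standing} breathers one can design a medium whose spectral gaps contain all the resonances \cite{BCLS11}, but the count above excludes this for traveling waves. To our knowledge, no traveling soliton of \eqref{E:PNLS} has been known for any nonconstant pair $(V,\sigma)$.

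We show that the potentials which admit traveling solitons, for a suitable nearly constant $\sigma<0$, are dense among all periodic potentials (Theorem \ref{T:main} and Corollary \ref{C:dense}). The resonances are all present, but the medium is chosen so that none is excited. Given $\sigma_0<0$ and $c>0$, we write
\begin{equation}\label{E:scale}
V(x)=\eps^{-2}W(x/\eps),\qquad \sigma(x)=\sigma_0\big(1+S(x/\eps)\big),\qquad 0<\eps\ll1,
\end{equation}
and use the ansatz
\begin{equation}\label{E:ans}
u(x,t)=\frac1\eps\sqrt{\frac2{|\sigma_0|}}\;e^{\ri\left(\frac{cx}{2\eps}+\vartheta(s)\right)}U(y,s),\qquad s=\frac{ct}{\eps^2},\quad y=\frac x\eps-s,
\end{equation}
where $c\vartheta'(s)=1-c^2/4+\Omega(s)$. The functions $W,S,\Omega$ are real and, like $U(y,\cdot)$, have the period $2\pi/\eps$. Then \eqref{E:TW} holds with $T=2\pi\eps/c$, and \eqref{E:PNLS} becomes
\begin{equation}\label{E:U}
\ri c\,\pa_sU+\pa_y^2U-\big(1+\Omega(s)+W(y+s)\big)U+2\big(1+S(y+s)\big)U^2U^*=0
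\end{equation}
with $U^*=\overline U$. For $W=S=\Omega=0$ it has the solution $Q(y)=\sech y$.

Each resonant frequency $\om$ imposes two conditions, and the two Fourier coefficients $W_\om,S_\om$ are available to meet them. The difficulty is that these coefficients act on the radiation only through the factor $e^{-\pi|\om|/2}$. An iteration on the real line therefore loses a fixed width of analyticity in every step. The factor is caused by the pole of $Q$ at $y=-\ri\pi/2$, and it disappears if the equation is solved up to this pole. In the perturbed problem the pole moves with $s$ and becomes a branch point. We fix its position by a change of the variable $x$ and find norms in which the resulting problem has no loss at all.

Complex singularities have been used to prove that localized waves do \emph{not} exist, see \cite{SK87,De93,BMW94} and in particular \cite{GGSZ25}, where the two decaying solutions are also compared near a pole. Coordinates adapted to a movable singular curve go back to \cite{WTC83}. The idea that a nonlinear lattice can balance the force of a linear one is known in optics, see \cite{KMT11}. Here these ideas enter an existence proof.

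\subsection{The Structure of the Paper}
Section \ref{S:lin} collects the solutions of the linearization at $Q$. In Section \ref{S:formal} we compute the resonance conditions and solve the linearized problem for bounded frequencies. Section \ref{S:rig} contains the main result and its proof. We construct the decaying tails in Section \ref{S:tails}, formulate the problem near the pole in Section \ref{S:pole}, and prove estimates uniform in the frequency in Section \ref{S:est}. The pieces are joined in Section \ref{S:proof}. Section \ref{S:disc} discusses the scope of the result.

\section{Linearization at the soliton; the radiation modes}\label{S:lin}

We set $q:=Q'/Q=-\tanh y$, so that $q'=-Q^2$ and $q^2=1-Q^2$. With
$$a:=\pi/2,\qquad \zeta:=y+\ri a,$$
we have $Q=\ri/\sinh\zeta$ and $q=-\coth\zeta$. Periodic functions are expanded as $f=\sum_{\om\in\eps\Z}f_\om e^{\ri\om s}$.

For complex $y,s$ we regard $U^*$ as a second unknown. It solves \eqref{E:U} with $U,U^*$ interchanged and $\ri c$ replaced by $-\ri c$. A solution of \eqref{E:U} always means such a pair. It is \emph{real} if $U^*(y,s)=\overline{U(\bar y,\bar s)}$. Near $Q$ we write
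\begin{equation}\label{E:polar}
(U,U^*)=Q\,(1+S)^{-1/2}\big(e^{v+\ri\phi},e^{v-\ri\phi}\big),\qquad\psi:=(v,\phi),
\end{equation}
and call $Z(y):=(v,\pa_yv,\phi,\pa_y\phi)(y,\cdot)$ the \emph{Cauchy data} at $y$. The linearization of \eqref{E:U} is $\cL\psi=\cR$, where
$$
\cL\psi:=\begin{pmatrix}v''+2qv'+4Q^2v-c\,\pa_s\phi\\ \phi''+2q\phi'+c\,\pa_sv\end{pmatrix},\qquad
\cR:=\begin{pmatrix}\Omega+W+\frac12S''+qS'\\ \frac c2S'\end{pmatrix}
$$
and $W,S$ are evaluated at $y+s$. For the coefficient of $e^{\ri\om s}$ this is an ODE system $\cL_\om\psi=\cR_\om$. With
$$\langle\psi,\tilde\psi\rangle:=v\tilde v-\phi\tilde\phi,\qquad[\psi,\tilde\psi]:=Q^2\big(\langle\psi',\tilde\psi\rangle-\langle\psi,\tilde\psi'\rangle\big)$$
we have Green's identity
\begin{equation}\label{E:Green}
[\psi,\tilde\psi]'=Q^2\big(\langle\cL_\om\psi,\tilde\psi\rangle-\langle\psi,\cL_\om\tilde\psi\rangle\big).
\end{equation}
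The homogeneous solutions are the classical squared eigenfunctions \cite{Kaup90}. For $k\in\C$ let
$$v_k:=Q^{-1}(k^2-1-2\ri kq+2Q^2)e^{\ri k\zeta},\qquad \phi_k:=-\ri Q^{-1}(k^2-1-2\ri kq)e^{\ri k\zeta}.$$

\begin{lemma}\label{L:modes}
Let $\om<0$, $k^2=c|\om|-1$ and $\kappa=(c|\om|+1)^{1/2}$. Then
$$\psi_{\pm k}:=(v_{\pm k},\phi_{\pm k}),\qquad h_\pm:=(v_{\pm\ri\kappa},-\phi_{\pm\ri\kappa})$$
solve $\cL_\om\psi=0$, and
$$[\psi_k,\psi_{-k}]=4\ri kc^2\om^2,\qquad[h_+,h_-]=-4\kappa c^2\om^2,\qquad[\psi_{k},h_\pm]=[\psi_{-k},h_\pm]=0.$$
\end{lemma}
\begin{proof}
For $(p,p^*)=Q(v+\ri\phi,v-\ri\phi)$ the system reads
$$p''-(1+c\om)p+4Q^2p+2Q^2p^*=0,\qquad {p^*}''-(1-c\om)p^*+4Q^2p^*+2Q^2p=0.$$
The function $\psi_k$ corresponds to $2((k-\ri q)^2,Q^2)e^{\ri k\zeta}$, which is a solution by direct differentiation. Interchanging $p$ and $p^*$ reverses the sign of $\om$ and gives $h_\pm$. Each bracket is constant by \eqref{E:Green}, and it is a polynomial in $q$ times an exponential. So it vanishes unless the exponent is zero. In that case its value is found by letting $y\to\infty$.
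\end{proof}

The solutions $Qh_\pm$ decay as $y\to\pm\infty$. For $\om<-1/c$ the number $k$ is real and $\psi_{\pm k}$ are the radiation modes. For $|k|\ge1$ and $|k\zeta|\le C$, $|\zeta|\le1$, Taylor expansion gives
\begin{equation}\label{E:exp}
\zeta v_k=2\ri+O(|k\zeta|^2),\qquad\phi_k=-2\ri k+O(|k^2\zeta|).
\end{equation}
Also note that $\psi_{-k}(\zeta)=-\psi_k(-\zeta)$.

\section{Formal Asymptotics}\label{S:formal}

In an expansion in powers of the coefficients, the first order term solves $\cL_\om\psi=\cR_\om$, and the higher order terms solve the same system with known forcing. We solve on $y\ge0$ and on $y\le0$ and match at $y=0$. For real solutions it suffices to consider $\om\le0$. The lemmas in this section concern the ODE system and will be used in the proof.

\subsection{Frequencies away from zero}
Here we take $\Omega_\om=0$ and exclude the modes $\psi_{\pm k}$ on both half lines, also when $k$ is imaginary. Put $\What_\om=e^{a\om}W_\om$ and $\Shat_\om=e^{a\om}S_\om$, so that $W_\om e^{\ri\om y}=\What_\om e^{\ri\om\zeta}$.

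\begin{lemma}\label{L:Mel}
For $\om<0$ and either root of $k^2=c|\om|-1$,
\begin{equation}\label{E:Mel}
\cM(k):=\int_\R Q^2\langle\cR_\om,\psi_k\rangle\,dy=\frac{2\pi\om^2}{1+e^{\pi(\om+k)}}\left(\What_\om-\frac{(\om-2c)^2-(c+2k)^2}{6}\,\Shat_\om\right).
\end{equation}
\end{lemma}
\begin{proof}
We have $\cR=\cL(S/2,0)+(W-2Q^2S,0)$ and $|\Im k|<1$. By \eqref{E:Green}, with $\xi=\om+k$,
$$\cM(k)=\int_\R(\What_\om Q-2\Shat_\om Q^3)(k^2-1-2\ri kq+2Q^2)e^{\ri\xi\zeta}\,dy.$$
Let $m_j=\int Q^je^{\ri\xi\zeta}dy$. Then $m_1=2\pi/(1+e^{\pi\xi})$ and $\int qQ^je^{\ri\xi\zeta}dy=-\ri\xi m_j/j$. The identities $Q''=Q-2Q^3$ and $(Q^3)''=9Q^3-12Q^5$ give $m_3=\frac12(1+\xi^2)m_1$ and $m_5=\frac1{12}(9+\xi^2)m_3$. Hence the coefficient of $\What_\om$ is $(\xi-k)^2m_1=\om^2m_1$. Using $k^2+1=-c\om$, the coefficient of $\Shat_\om$ is
$$-2m_3\big(k^2-1-\tfrac23k\xi+\tfrac16(9+\xi^2)\big)=-\tfrac16\om^2m_1(\om+2k-c)(\om-2k-3c).\qedhere$$
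\end{proof}

For $\om<0$ consider the space of all $(\psi_+,\psi_-,W_\om,S_\om)$, where $\psi_\pm$ solves $\cL_\om\psi=\cR_\om$ on $\pm y\ge0$ and $Q\psi_\pm=O(e^{-|y|})$. Since $|\Im k|<1<\kappa$, such $\psi_\pm$ exist and are unique up to multiples of $h_\pm$. The space is thus four dimensional, and it depends continuously on $\om$.

\begin{lemma}\label{L:mid}
The jump of the Cauchy data at $y=0$ is an isomorphism from this space onto $\C^4$. Its inverse is bounded uniformly for $\om$ in compact subsets of $(-\infty,0)$.
\end{lemma}
\begin{proof}
If the jump vanishes, then $\cM(\pm k)=0$ by \eqref{E:Green}. The two parentheses in \eqref{E:Mel} differ by $\frac43ck\Shat_\om$, so $S_\om=W_\om=0$ if $k\ne0$. For $k=0$ we use the solutions $\psi_0$ and $\pa_k\psi_k|_{k=0}$. At this $\om$, formula \eqref{E:Mel} holds for $k$ near $0$ up to $O(k^2)$, and the conclusion is the same. What remains is a multiple of both $h_+$ and $h_-$, hence zero. Uniformity follows from continuity.
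\end{proof}

\subsection{Frequencies near zero}
The map in Lemma \ref{L:mid} degenerates as $\om\to0$. For small $\om$ we therefore replace two of the matching conditions by conservation laws. For a real solution of \eqref{E:U} let
$$\mathfrak m=|U|^2,\qquad\mathfrak p=\Im(\overline UU_y),\qquad\mathfrak e=|U_y|^2+c\mathfrak p+W\mathfrak m-(1+S)\mathfrak m^2.$$
Differentiation gives
\begin{equation}\label{E:cons}
c\,\pa_s\mathfrak m=-2\pa_y\mathfrak p,\qquad\pa_s\mathfrak e=\pa_y\mathfrak j,
\end{equation}
where
$$\mathfrak j=2\Re(\overline U_yU_s)+c\Im(\overline UU_s)-|U_y|^2+\tfrac2c(1+\Omega)\mathfrak p+(1+\Omega+W)\mathfrak m-(1+S)\mathfrak m^2 .$$
For a pair of solutions on the two half lines, let $\mathsf M(s)$ and $\mathsf E(s)$ be the integrals of $\mathfrak m$ and $\mathfrak e$ over $y\in\R$. At $Q$ they equal $2$ and $-2/3$. Denote their linearizations by $\delta\mathsf M$ and $\delta\mathsf E$.

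For $c|\om|\le1/2$ and $W_\om=0$ consider the space of all $(\psi_+,\psi_-,S_\om,\Omega_\om)$, where $\psi_\pm$ solves $\cL_\om\psi=\cR_\om$ on $\pm y\ge0$ and $Q\psi_\pm=O(e^{-|y|/2})$. Each half line now has two decaying modes, with rates $(1\pm c\om)^{1/2}$. The space is six dimensional and continuous in $\om$.

\begin{lemma}\label{L:low}
There is $\om_*\in(0,\frac1{4c}]$ such that for $|\om|\le2\om_*$ the six quantities $v_\pm'(0)$, $\phi_\pm(0)$, $\delta\mathsf M_\om$, $\delta\mathsf E_\om$ define an isomorphism from this space onto $\C^6$ with uniformly bounded inverse.
\end{lemma}
\begin{proof}
By continuity it suffices to treat $\om=0$. Then $\psi_\pm$ equals $(\frac12\Omega_0(1+yq),0)$ plus a combination of $(q,0)$ and $(0,1)$. The conditions $v'_\pm(0)=\phi_\pm(0)=0$ remove this combination. What is left is the linearization of $U=(1+S_0)^{-1/2}\eta Q(\eta y)$ with $\eta^2=1+\Omega_0$. For this function $\mathsf M=2\eta/(1+S_0)$ and $\mathsf E=-\frac23\eta^3/(1+S_0)$. Hence $\delta\mathsf M_0=\Omega_0-2S_0$ and $\delta\mathsf E_0=-\Omega_0+\frac23S_0$, and these are linearly independent.
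\end{proof}

So the low frequencies of $W$ are free. They determine those of $S$ and $\Omega$, with $S\approx\frac32W$ to leading order. All other coefficients of $W$ and $S$ are then fixed, order by order, by Lemma \ref{L:mid}. This does not yet give a convergent series, because recovering $W_\om$ from $\What_\om$ costs the factor $e^{a|\om|}$ in every order.

\section{Rigorous Construction of Traveling Solitons}\label{S:rig}

We assume that
\begin{itemize}
\item[(H1)] $V_0$ is a real $2\pi$-periodic trigonometric polynomial,
\item[(H2)] $\sigma_0<0$ and $c>0$ are constants.
\end{itemize}
There is no smallness or symmetry assumption on $V_0$.

\begin{theorem}\label{T:main}
Assume (H1), (H2) and let $R>0$. There are $C,\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ there exist $2\pi$-periodic functions $V$ and $\sigma$, real on $\R$ and holomorphic for $|\Im x|\le R$, with
$$|V(x)-V_0(x)|\le e^{-1/\eps},\qquad|\sigma(x)-\sigma_0|\le C\eps^2\qquad\text{for }|\Im x|\le R,$$
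for which \eqref{E:PNLS} has a traveling soliton with velocity $c/\eps$. It has the form \eqref{E:ans}, where $U$ is real analytic, $2\pi/\eps$-periodic in $s$, and
$$|U(y,s)-\sech y|\le C\eps^2e^{-|y|/2}\qquad\text{for all }y,s\in\R.$$
\end{theorem}

The Weierstrass approximation theorem then gives

\begin{corollary}\label{C:dense}
Let $V_0$ be real, continuous and $2\pi$-periodic, and let $\sigma_0<0$. Every uniform neighborhood of $(V_0,\sigma_0)$ contains real analytic $2\pi$-periodic coefficients $(V,\sigma)$ for which \eqref{E:PNLS} has a traveling soliton.
\end{corollary}

For the proof let $\eps\le\om_*$ and choose
$$\om_0\in\eps(\Z+\tfrac12)\cap[\om_*,2\om_*],\qquad\mu:=(1-c\om_0)^{1/2},\qquad\kappa_\om:=(1+c\om)^{1/2}.$$
Constants $C$ never depend on $\eps$ or $\om$. We have $2^{-1/2}\le\mu\le1-1/C$ and
\begin{equation}\label{E:gap}
|\Re\kappa_\om-\mu|\ge\eps/C\qquad\text{for all }\om\in\eps\Z .
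\end{equation}
Two large constants will be fixed, first $L\ge10$ in Lemma \ref{L:tail} and then $\om_1$ in Lemma \ref{L:high}. We denote by $\Pi_0$, $\Pi_m$ and $\Pi_h$ the projections onto the frequencies
$$|\om|<\om_0,\qquad\om_0<|\om|\le\om_1\qquad\text{and}\qquad\om<-\om_1,$$
respectively. Note that $\Pi_h$ is one-sided. Finally, we set
$$N=N(\om):=\max(|\om|,100),\quad\rho:=40,\quad\gamma:=\tfrac12\sqrt c,\quad\zeta_\pm:=\pm L-\ri,\quad y_\pm:=\zeta_\pm-\ri a .$$

\subsection{Function Spaces, the Cauchy Problem in $y$}

For a compact interval $I$ and $p\ge0$ let $\cA^p_I$ be the Banach algebra with the norm
$$\|f\|_{\cA_I^p}=\sum_{\om\in\eps\Z}N^p|f_\om|\max_{\tau\in I}e^{-\om\tau}.$$
Its elements are functions on the strip $\Im s\in I$. We write $\cA_I=\cA_I^0$ with norm $\|\cdot\|_I$, and $\cA_\tau=\cA_{[-\tau,\tau]}$. The coefficients $W,S$ and $\Omega=\Pi_0\Omega$ are measured in $\cA_{\rho-1/8}$.

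Suppose that a map $F$ between real Banach spaces extends holomorphically to a ball about $0$ in the complexified space, with $\|F(x)\|\le C\|x\|$ there. We call $F$ \emph{uniformly analytic} if the radius is at least $1/C$, and \emph{$\eps$-analytic} if it is at least $\eps/C$. For example, if $I'$ lies in the interior of $I$, then $\|f^{(j)}\|_{\cA^p_{I'}}\le C^{j+1}j!\|f\|_I$. By Taylor's formula
\begin{equation}\label{E:comp}
\cA_I\times\cA_{I'}^p\to\cA_{I'}^p,\quad(f,g)\mapsto f(\cdot+g),\quad\text{is uniformly analytic.}
\end{equation}

\begin{lemma}\label{L:CK}
Let $K\subset\{|\Im y|<3\}$ be compact, convex and free of poles of $Q$. Let $y_0\in K$ and $I\subset[-30,30]$. For small coefficients and small Cauchy data $Z(y_0)\in(\cA_{I+[-1,1]})^4$, equation \eqref{E:U} has a solution which is holomorphic in a fixed neighborhood of $K$ with values in $\cA_I$. The map $(Z(y_0),W,S,\Omega)\mapsto Z\in C(K,\cA_I)^4$ is uniformly analytic.
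\end{lemma}
\begin{proof}
Enlarge $K$ slightly and let $\ell$ be its diameter. For $U_1=U-Q$ we have
\begin{equation}\label{E:U1}
U_{1,\om}''-\kappa_\om^2U_{1,\om}=f_\om,\qquad f:=(W+\Omega)(Q+U_1)-2(1+S)U^2U^*+2Q^3,
\end{equation}
and similarly for $U_1^*$ with $\kappa_{-\om}$. We apply Duhamel's formula along segments from $y_0$, in the norm
$$\sum_\om\max_{\tau\in I}e^{-\om\tau}\sup_{y\in K}e^{\lambda N^{1/2}(\ell-|y-y_0|)}|U_{1,\om}(y)|.$$
The weight is submultiplicative in $\om$. The coefficients and the free evolution of the data are bounded in this norm because their strips are wider. As $|\kappa_\om|\le CN^{1/2}$, the Duhamel operator has norm $O(\lambda^{-2})$. For large fixed $\lambda$ it absorbs the linear terms with the factor $Q^2$, and the contraction principle applies.
\end{proof}

Solutions which are holomorphic in $s$ are determined by their Cauchy data, also along a path $y=Y(t,s)$ that depends holomorphically on $s$ and has $\pa_tY\neq0$. Indeed, the difference of two solutions satisfies a linear system $\pa_t\Delta=A_0\Delta+A_1\pa_s\Delta$. Iterating $n$ times with Cauchy's estimate bounds it on a smaller strip by $(Cnt)^n/n!$. So it vanishes for small $t$, on the whole strip by analyticity, and the argument can be repeated.

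\subsection{The Decaying Tails}\label{S:tails}

On the half strips $H_\pm=\{\pm\Re y\ge L,\ |\Im y|\le a+1\}$ we use holomorphic functions with the norm
$$\|U\|_{(\mu)}=\sum_\om\varpi_\om\sup_{y\in H_\pm}e^{\mu(|\Re y|-L)+\om\Im y}|U_\om(y)|,\qquad
\varpi_\om:=N^{21/2}e^{(\rho-1)|\om|+\gamma|\zeta_+||\om|^{1/2}}.$$
The tails are parametrized by sequences $\beta^\pm=(\beta_\om^\pm)_{\om>-\om_0}$ with the norm $\sum\varpi_\om e^{(a+1)\om}|\beta^\pm_\om|$.

\begin{lemma}\label{L:tail}
For $L$ large there are real solutions $U_\pm$ of \eqref{E:U} on $H_\pm$ such that $U_\pm-Q$ and $N^{-1/2}\pa_y(U_\pm-Q)$ are $\eps$-analytic functions of $(\beta^\pm,W,S,\Omega)$ in the norm $\|\cdot\|_{(\mu)}$. The derivative at zero parametrizes, frequency by frequency, all solutions of $\cL_\om\psi=\cR_\om$ with $Q\psi=O(e^{-\mu|\Re y|})$. Moreover, $U_1=U_\pm-Q$ satisfies
\begin{equation}\label{E:beta}
\beta^\pm_\om=\tfrac12\big(U_{1,\om}\mp\kappa_\om^{-1}U_{1,\om}'\big)(\bar y_\pm).
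\end{equation}
\end{lemma}
Here $N^{-1/2}$ acts as a Fourier multiplier.
\begin{proof}
We treat $H_+$. We solve \eqref{E:U1} in the form $U_{1,\om}=\beta_\om^+e^{-\kappa_\om(y-\bar y_+)}+(\cK f)_\om$. The first term is absent for $\om<-\om_0$, and
$$(\cK f)_\om(y)=\begin{cases}\displaystyle\int_0^\infty\frac{\sinh\kappa_\om t}{\kappa_\om}f_\om(y+t)\,dt,&\om<-\om_0,\\[3mm]
\displaystyle\frac{-1}{2\kappa_\om}\Big(\int_0^\infty e^{-\kappa_\om t}f_\om(y+t)\,dt+\int_{\bar y_+}^ye^{-\kappa_\om(y-y')}f_\om(y')\,dy'\Big),&\om>-\om_0.\end{cases}$$
The last path runs down from the upper corner $\bar y_+$ and then to the right. On its vertical part $e^{-\om\Im y'}\le Ce^{-\om\Im y}$. Since $\Re\kappa_\om<\mu$ in the first case and $\kappa_\om>\mu$ in the second, \eqref{E:gap} and $1-\mu\ge1/C$ give
$$\|\cK f\|_{(\mu)}+\|N^{-1/2}\pa_y\cK f\|_{(\mu)}\le C\min\big(\eps^{-1}\|f\|_{(\mu)},\|f\|_{(1)}\big)$$
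with $C$ independent of $L$. The norms are invariant under $U\mapsto U^*$, decay rates add under products, and $W,S,\Omega$ are bounded multipliers. All terms of $f$ except $(W+\Omega)U_1$ decay at least at the rate $1$, because $3\mu>1$. The terms $Q^2U_1$ and $Q^2U_1^*$ carry the small factor $e^{-2L}$. So for large $L$ we have a contraction on a ball of radius $\eps/C$. Formula \eqref{E:beta} follows by evaluation at $\bar y_+$. Conversely, every solution of the linearized ODE with the stated decay satisfies the linearized integral equation.
\end{proof}

We continue $U_\pm$ along the real axis to $y=0$ by Lemma \ref{L:CK} and denote their Cauchy data by $Z_\pm$. Then $Z_\pm(0)$, $\mathsf M-2$ and $\mathsf E+\frac23$ are real on $\R$ and $\eps$-analytic with values in $\cA_{30}$. The task is to achieve $Z_+(0)=Z_-(0)$.

\subsection{The Equation Near the Pole}\label{S:pole}

Let $D$ be the closed nonconvex quadrilateral with the vertices $0,\zeta_+/2,\ri a/2,\zeta_-/2$, and let
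$$\Sigma:=D\cup[0,\zeta_+]\cup[0,\zeta_-]\cup[0,\ri a].$$
We call the segments $[0,\zeta_\pm]$ the \emph{rays}, and the three components of $\Sigma\setminus D$ the \emph{legs}. The ends $\zeta_\pm$ and $\ri a$ of the legs correspond to $y=y_\pm$ and $y=0$. Functions on $\Sigma\setminus\{0\}$ are continuous, and holomorphic in the interior of $D$. A prime denotes $\pa_\zeta$, and $r:=|\zeta|$. From now on $Q$ and $q$ mean $\ri/\sinh\zeta$ and $-\coth\zeta$ on $\Sigma$.

The function $d(\zeta):=2(\Im\zeta+|\Re\zeta|/L)$ vanishes on the rays. It satisfies $d-\Im\zeta\ge r/C$ on $\Sigma$, and $d-\Im\zeta\ge1/2$ on the legs. We define
$$w^\circ_\om(\zeta):=\begin{cases}N^{10}e^{|\om|(\rho+a-d(\zeta))},&\om<0,\\ N^{10}e^{\om(\rho/2+\Im\zeta)},&\om\ge0.\end{cases}$$
This is the weight of $\cA_I^{10}$ for $I=[-\rho/2-\Im\zeta,\rho+a-d(\zeta)]$. The weight $w_\om$ and five \emph{envelopes} are given by the following table.
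$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\om<0\text{ and }\zeta\text{ on a ray}&\text{otherwise}\\\hline
w&w^\circ e^{\gamma|\om|^{1/2}r}&w^\circ\\
P&(1+Nr)^{-4}&1\\
A&N^{-1/2}+(1+Nr)^{-1}&1\\
B&1+N(1+Nr)^{-2}&N\\
F_1&N^{1/2}+Nr^{-1}(1+Nr)^{-3}&N^2+N/r\\
F_2&N^{1/2}+1/r&N+1/r
\end{array}$$
The two columns are equivalent for $r\le1/N$, and also for bounded $\om$. On the rays the extra factor in $w$ grows faster than the radiation modes but more slowly than $h_\pm$ decay. The envelopes resolve the scale $1/N$ of the coefficients and the scale $N^{-1/2}$ of the modes. One checks directly that
\begin{equation}\label{E:incl}
NP\le B,\qquad N^2P+NP/r+B+N^{1/2}\le CF_1,\qquad P/r+B+NA\le CF_2 .
\end{equation}
For the term $B$ in the second inequality use $N(1+Nr)^{-2}\le1+N^2(1+Nr)^{-4}$.

For an envelope $e$ let $X[e]$ be the space with the norm
$$\|f\|_e=\sum_\om\sup_{\zeta\in\Sigma\setminus\{0\}}w_\om(\zeta)|f_\om(\zeta)|/e_\om(\zeta).$$
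If $e,e'$ are among $N^jP$, $N^jA$, $N^j$ and $B$, with $-1\le j\le2$, then
\begin{equation}\label{E:prod}
\|ff'\|_{e+e'}\le C\|f\|_e\|f'\|_{e'}\qquad\text{for all }f\in X[e],\ f'\in X[e'].
\end{equation}
Indeed, for $|\om'|\le|\om|$ and $N'=N(\om')$ we have $w_{\om+\om'}\le CN'^{-10}w_\om w_{\om'}$, $e_\om\le CN'^6e_{\om+\om'}$ and $e'_{\om'}\le CN'^2$. The case $|\om'|\geq|\om|$ is symmetric. We set $\cF=X[F_1]\times X[F_2]$ and let $\cX$ be the Banach space of all $\psi=(v,\phi)$ with finite norm
$$\|v\|_A+\|v/\zeta\|_B+\|v'\|_B+\|\phi\|_{N^{-1/2}}+\|\phi'\|_1+\|\cL\psi\|_\cF.$$

Next we parametrize the medium and the motion of the pole. Let $I_0=[-\rho/2,\rho+a]$ and take small
$$G\in\cA_{I_0}^{11},\qquad\Shat\in\Pi_h\cA_{I_0}^{10},\qquad\What\in\Pi_h\cA_{I_0}^8,\qquad\Xi(\theta):=\theta-\ri a+G(\theta).$$
By \eqref{E:comp} and the contraction principle, $\Xi^{-1}(x)=x+\ri a+\tilde G(x)$ with $\tilde G\in\cA_{I_1}$, where $I_1=[-\rho/2-a+\frac18,\rho-\frac18]$. Let $W^0,S^0$ be real functions in the range of $\Pi_0$, and $W^m,S^m$ real functions in the range of $\Pi_m$. On the real axis we define
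\begin{equation}\label{E:medium}
W:=W^0+W^m+2\Re\Pi_h(\What\circ\Xi^{-1}),\qquad S:=S^0+S^m+2\Re\Pi_h(\Shat\circ\Xi^{-1}).
\end{equation}
These are uniformly analytic maps into $\cA_{\rho-1/8}$. To first order, $\What_\om=e^{a\om}W_\om$ for $\om<-\om_1$, as in Section \ref{S:formal}.

Fix a cutoff $\chi:\Sigma\to[0,1]$ which is smooth on the legs, equals $1$ near $D$, and vanishes near the three ends. We introduce $\zeta\in\Sigma$ as a new variable by
\begin{equation}\label{E:Y}
y=Y(\zeta,s):=\zeta-\ri a+g,\qquad g:=\chi(\zeta)G(s+\zeta),\qquad b:=1+g',
\end{equation}
and write $\tilde W=W(Y+s)$ and $\tilde S=S(Y+s)$. On $D$ we have $Y+s=\Xi(s+\zeta)$, so these are functions of $s+\zeta$ alone. This is the reason for the choice \eqref{E:Y}.

\begin{lemma}\label{L:coef}
The functions $g'$, $\pa_sg$ and $\tilde S$ lie in $X[P]$. Their derivatives of order $j\le2$ in $(\zeta,s)$ lie in $X[N^jP]$, and $\tilde W\in X[N^2P]$. All of them are uniformly analytic in $(G,\What,\Shat,W^0,S^0,W^m,S^m)$.
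\end{lemma}
\begin{proof}
Since $d-\Im\zeta\ge r/C$, the map $f\mapsto f(s+\zeta)$ is bounded from $\cA_{I_0}^{10-j}$ to $X[N^jP]$. This settles $g$.

By \eqref{E:comp}, $W\circ\Xi\in\cA^{11}_{[-\rho/2,0]}$. The function $W_*:=W-\What\circ\Xi^{-1}\in\cA_{I_1}$ has only frequencies $\om\ge-\om_1$, so it belongs to $\cA_{[-a-1,\rho+1]}$. Hence $W\circ\Xi=\What+W_*\circ\Xi\in\cA^8_{[0,\rho+a]}$. Together, $W\circ\Xi\in\cA_{I_0}^8$. In the same way $S\circ\Xi\in\cA_{I_0}^{10}$. This proves the claim on $D$.

On the legs $d-\Im\zeta\ge1/2$, so there $I_0$ may be replaced by $[-\rho/2,\rho+a-\frac14]$. On this interval the series $\sum_j\chi^jW^{(j)}(\cdot-\ri a)G^j/j!$ converges geometrically in $\cA^{11}$, and so does the series for $S$.
\end{proof}

Near the pole we look for a solution in the form
\begin{equation}\label{E:loc_ans}
(U,U^*)=Qe^{\Gamma}\big(e^{v+\ri\phi},e^{v-\ri\phi}\big),\qquad\Gamma:=-\log b-\tfrac12\log(1+\tilde S),\qquad\psi=(v,\phi)\in\cX.
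\end{equation}
At the three ends this agrees with \eqref{E:polar}, and we write $Z_{\rm loc}=(v,v',\phi,\phi')$ there. Under \eqref{E:Y} the operators $b^2\pa_y^2$ and $cb^2\pa_s$ turn into $\pa_\zeta^2-(b'/b)\pa_\zeta$ and $\cD:=c(b^2\pa_s-b\,\pa_sg\,\pa_\zeta)$. Hence \eqref{E:U} is equivalent to
\begin{equation}\label{E:loc}
\cL\psi=(\mathcal N_1,\mathcal N_2),
\end{equation}
where
\begin{align*}
\mathcal N_1={}&-\Gamma''-2q\Gamma'+\tfrac{b'}b(q+v'+\Gamma')-(v'+\Gamma')^2+\phi'^2+(\cD-c\pa_s)\phi\\
&+b^2(1+\Omega+\tilde W)-1-2Q^2(e^{2v}-1-2v),\\
\mathcal N_2={}&\big(\tfrac{b'}b-2v'-2\Gamma'\big)\phi'-(\cD-c\pa_s)v-\cD\Gamma+cbq\,\pa_sg .
\end{align*}

\begin{lemma}\label{L:nonlin}
The right hand side of \eqref{E:loc} is uniformly analytic with values in $\cF$. The linearization of \eqref{E:loc} at zero is
\begin{equation}\label{E:flat}
\cL\psi^\flat=\cR,\qquad\psi^\flat:=\psi-(g'+qg,0).
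\end{equation}
\end{lemma}
\begin{proof}
By \eqref{E:prod}, $X[P]$ and $X[1]$ are algebras. So Lemma \ref{L:coef} applies to $\Gamma$ as it does to $\tilde S$. Recall that $|q|\le C/r$. The terms without $\psi$ lie in $X[N^2P+NP/r]$ for $\mathcal N_1$, and in $X[NP+P/r]$ for $\mathcal N_2$. We have $(b^2-1)\pa_s\phi\in X[N^{1/2}]$ and $(b^2-1)\pa_sv\in X[NA]$. All other terms lie in $X[B]$. For the last term of $\mathcal N_1$ this follows by writing it as $(\zeta Q)^2(v/\zeta)^2$ times an entire function of $v$. Now \eqref{E:incl} gives the first claim. The second follows from $\Gamma=-g'-\tilde S/2+\dots$ and
\begin{equation}\label{E:gauge}
\cL(g'+qg,0)=\big(g'''+3qg''+2g',\ c\,\pa_s(g'+qg)\big).\qedhere
\end{equation}
\end{proof}

\subsection{Linear Estimates Near the Pole}\label{S:est}

In this section $\om$ is fixed, and we divide all norms by $w_\om(0)$. Then $w(0)=1$, and $G_\om$, $\Shat_\om$, $\What_\om$ have the norms $N|G_\om|$, $|\Shat_\om|$, $N^{-2}|\What_\om|$. We call $f=(f_1,f_2)$ \emph{normalized} if $|f_j|\le F_j/w$. Cauchy data are measured by
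$$|\psi|_\circ:=|v|+N^{-1}|v'|+N^{1/2}|\phi|+|\phi'|,\qquad|\psi|_*:=N^{1/2}(|v|+|\phi|)+|v'|+|\phi'|.$$

\begin{lemma}\label{L:prop}
Let $\cL_\om\psi^\flat=f$ on $\Sigma\setminus\{0\}$, and write $\psi^\flat=(v,\phi)$.
\begin{enumerate}
\item[(a)] Fix $\nu,r_0>0$. Along a segment in $\Sigma\cap\{r\ge r_0/N\}$, or an arc of the circle $r=1/N$, with arclength $t\in[0,\ell]$,
$$|\psi^\flat(\ell)|_\circ\le Ce^{\nu N\ell}|\psi^\flat(0)|_\circ+C\int_0^\ell e^{\nu N(\ell-t)}\big(N^{-1}|f_1|+|f_2|\big)dt.$$
\item[(b)] For $r\le N^{-1/2}$ put $z=v/q$, $J_1=Q^2q^2z'$, $J_2=Q^2\phi'$ and
$$\bar J=N^{1/2}r^{-2}+Nr^{-3}(1+Nr)^{-3},\qquad\Theta=N|z|+N^{1/2}|\phi|+|J_1|/\bar J+r^2|J_2|.$$
Suppose that on a radial segment $0<r\le r_*\le N^{-1/2}$ the $|f_j|$ are bounded by the $F_j$ of the first column. Then $\Theta(r)\le C(1+\Theta(r_*))$ there.
\item[(c)] Let $f$ be normalized and $|\psi^\flat|_\circ\le C/w^\circ$ for $r\ge1/N$. There is exactly one $G_\om$ for which $\psi=\psi^\flat+(g'+qg,0)$, with $g=\chi G_\om e^{\ri\om\zeta}$, is bounded near $0$. We have $N|G_\om|\le C$, and $\psi$ satisfies the bounds defining $\cX$ with the second column used on all of $\Sigma$.
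\end{enumerate}
\end{lemma}
\begin{proof}
(a) For small $\delta>0$ the vector $(v,v'/(\delta N),\delta N^{1/2}\phi,\delta\phi')$ solves a first order system whose matrix has norm at most $C\delta N+C_\delta(1/r+N^{1/2})$. For any $\delta'>0$ we have $\int(1/r+N^{1/2})dt\le C_{\delta'}+\delta'N\ell$, because $\ell$ is bounded and the part of the path with $r\le2/(\delta'N)$ has length $O(1/N)$. Choose $\delta$, then $\delta'$, and apply Gronwall's lemma.

(b) Since $q''+2qq'+4Q^2q=0$, the system reads
$$z'=\frac{J_1}{Q^2q^2},\quad J_1'=Q^2q(f_1+\ri c\om\phi),\quad\phi'=\frac{J_2}{Q^2},\quad J_2'=Q^2(f_2-\ri c\om qz).$$
Here $|Q|$ and $|q|$ are comparable to $1/r$. Let $m(r)=1+\Theta(r_*)+\sup_{[r,r_*]}(N|z|+N^{1/2}|\phi|)$. Integration from $r_*$ gives
$$|J_1|\le CN^{1/2}r^{-2}m(r)+CNr^{-3}(1+Nr)^{-3}m(r_*),\qquad|J_2|\le Cr^{-2}m(r).$$
Therefore
$$N|z'|+N^{1/2}|\phi'|\le CN^{1/2}m(r)+CN^2r(1+Nr)^{-3}m(r_*).$$
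The function $N^2r(1+Nr)^{-3}$ has a bounded integral, and $r_*\le N^{-1/2}$. Gronwall's lemma yields $m(r)\le Cm(r_*)$.

(c) The assumption gives $\Theta\le C$ on $r=1/N$. By (b) this holds for $r\le1/N$ in all directions. In particular $|z'|\le CNr$, so $z$ has a limit $z_0=O(1/N)$ at $0$, and $|z-z_0|\le CNr^2$. Boundedness of $\psi$ is equivalent to $G_\om=-z_0$. The first component of $\psi$ then equals
$$q(z-z_0)+z_0\big(q(1-e^{\ri\om\zeta})-\ri\om e^{\ri\om\zeta}\big).$$
The last parenthesis is holomorphic, vanishes at $0$, and is $O(N)$ for $r\le2/N$. Hence the whole expression is $O(Nr)$, with derivative $O(N)$, for $r\le1/N$. For $r\ge1/N$ the term $g'+qg$ is $O(P/w)$ and its derivative is $O(NP/w)$. The bound on $\cL_\om\psi$ follows from \eqref{E:gauge}.
\end{proof}

For $\om\ge-\om_1$ we solve a Cauchy problem from the upper end of $\Sigma$.

\begin{lemma}\label{L:cauchy}
Fix $\om_1$ and let $\om\ge-\om_1$. Let $f$ be normalized and $w(\ri a)|\xi|_\circ\le1$. There is a unique pair $(\psi,G_\om)$ with $\psi\in\cX$, $\cL_\om\psi^\flat=f$ and Cauchy data $\xi$ at $\ri a$. Its norm is at most $C$.
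\end{lemma}
\begin{proof}
The data determine $\psi^\flat$. Any $\zeta\in\Sigma$ with $r\ge1/N$ is reached from $\ri a$ by at most three segments: down the upper leg, straight from $\ri a/2$ through $D$, and along a lower leg. This path stays in $r\ge1/(CN)$, and $\Im\zeta$ decreases along it at a rate of at least $1/C$. For $\om\ge100$ the function $1/w=e^{-\om\Im\zeta}$ thus grows at a rate of at least $N/C$. Since $N^{-1}|f_1|+|f_2|\le CN/w$, Lemma \ref{L:prop}(a) with small $\nu$ gives $|\psi^\flat|_\circ\le C/w$. For $-\om_1\le\om\le100$ this bound is immediate. Now apply Lemma \ref{L:prop}(c).
\end{proof}

For $\om<-\om_1$ we solve a boundary value problem between the two lower ends, with the coefficients of the medium among the unknowns. This is the central estimate. A \emph{tail} means a solution of $\cL_\om\psi=\cR_\om$ on $H_\pm$ as in Lemma \ref{L:tail}. It depends on $\What_\om$, $\Shat_\om$ and $\beta^\pm_{-\om}$, and a change of $\beta_{-\om}^\pm$ adds a multiple of $h_\pm$.

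\begin{lemma}\label{L:high}
There is $\om_1$ such that the following holds for $\om<-\om_1$. Let $f$ be normalized and $w(\zeta_\pm)|\xi_\pm|_*\le1$. There are unique $\psi\in\cX$, $G_\om$, $\What_\om$, $\Shat_\om$ and $\beta^\pm_{-\om}$ such that $\cL_\om\psi^\flat=\cR_\om+f$ on $\Sigma\setminus\{0\}$, and the Cauchy data of $\psi$ at $\zeta_\pm$ equal those of the tails plus $\xi_\pm$. Their norms are at most $C$.
\end{lemma}
\begin{proof}
Now $N=|\om|$ is large, and $k,\kappa=\sqrt{cN}\,(1+o(1))$. On the rays $|\Im\zeta|\le r/10$ and $|\Re\zeta|\ge0.99\,r$. Let $\psi_j$ be any of the four modes of Lemma \ref{L:modes}, with exponent $k_j\in\{\pm k,\pm\ri\kappa\}$. On the rays, for $r\ge N^{-1/2}$,
\begin{equation}\label{E:outer}
|\psi_j|_*\le CN^{3/2}r\,|e^{\ri k_j\zeta}|,\qquad|f|\le CN^{1/2}e^{-\gamma\sqrt Nr}.
\end{equation}

\emph{Step 1: the coefficients of the medium.} Let $\mathcal C$ be the path from $\zeta_-$ to $\zeta_+$ which follows the rays and passes above $0$ on the circle $r=1/N$. We integrate \eqref{E:Green} over $\mathcal C$ and over the horizontal half lines from $\zeta_\pm$. The integral of $\cR_\om$ over the whole contour can be moved to the real $y$-axis. This gives the necessary conditions
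\begin{equation}\label{E:solv}
\cM(\pm k)=[\xi_+,\psi_{\pm k}]-[\xi_-,\psi_{\pm k}]-\int_{\mathcal C}Q^2\langle f,\psi_{\pm k}\rangle\,d\zeta .
\end{equation}
We pass to the combinations $\psi^o=\psi_k+\psi_{-k}$ and $\psi^e=(\psi_k-\psi_{-k})/k$, which are odd and even in $\zeta$. By \eqref{E:exp}, the odd function $\zeta v^e$ vanishes to third order at $0$. The Schwarz lemma on the disc $r\le N^{-1/2}$ gives
$$|v^o|\le C/r,\quad|\phi^o|\le CNr,\qquad|v^e|\le CNr^2,\quad|\phi^e|\le C.$$
On the part of $\mathcal C$ in this disc we obtain
$$\int r^{-2}\big(F_1/r+F_2Nr\big)|d\zeta|\le CN^4,\qquad\int r^{-2}\big(F_1Nr^2+F_2\big)|d\zeta|\le CN^2.$$
By \eqref{E:outer} and $k/10<\frac12\gamma\sqrt N$, the rest of $\mathcal C$ and the boundary terms contribute $O(N^{3/2})$. On the left hand side, \eqref{E:Mel} gives
\begin{align*}
N^{-4}\big(\cM(k)+\cM(-k)\big)&=4\pi N^{-2}\What_\om+O(1)\Shat_\om,\\
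N^{-2}k^{-1}\big(\cM(k)-\cM(-k)\big)&=\tfrac83\pi c\,\Shat_\om,
\end{align*}
up to errors $O(N^2e^{-N})(N^{-2}|\What_\om|+|\Shat_\om|)$. For large $N$ the system \eqref{E:solv} therefore has a unique solution, and
$$N^{-2}|\What_\om|+|\Shat_\om|\le C.$$
Hence $f+\cR_\om$ is normalized up to a constant. Let $\tilde\xi_\pm$ be $\xi_\pm$ plus the data of the tail with $\beta^\pm_{-\om}=0$. For $\om<0$ we have
\begin{equation}\label{E:match}
\varpi_\om e^{\om\Im y_\pm}=N^{1/2}w_\om(\zeta_\pm)
\end{equation}
before normalization. So Lemma \ref{L:tail} gives $w(\zeta_\pm)|\tilde\xi_\pm|_*\le C$.

\emph{Step 2: the rays.} On the right ray we seek a solution $\psi_+=\sum_jc_j\psi_j$ by variation of constants. By Lemma \ref{L:modes}, $c_j=[\psi_+,\psi_{-j}]/[\psi_j,\psi_{-j}]$, where $\psi_{-j}$ is the mode with the opposite exponent. The denominators have size $N^{5/2}$. So \eqref{E:Green} and \eqref{E:outer} give
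$$|c_j'|\le CN^{-1}r^{-1}e^{-\gamma\sqrt Nr}|e^{-\ri k_j\zeta}|.$$
For $\psi_{\pm k}$ and $h_-$ the exponential factor decreases in $r$ at a rate of at least $\sqrt N/C$. We integrate these three coefficients inwards from $\zeta_+$, where we give them the values belonging to $\tilde\xi_+$. For $h_+$ the factor increases at such a rate, and we integrate outwards from the value $0$ at $r=N^{-1/2}$. In all four cases $|c_j|\le CN^{-3/2}r^{-1}e^{-\gamma\sqrt Nr}|e^{-\ri k_j\zeta}|$, and thus
\begin{equation}\label{E:ray}
|\psi_+|_*\le Ce^{-\gamma\sqrt Nr}\qquad\text{for }r\ge N^{-1/2}.
\end{equation}
The data of $\psi_+$ at $\zeta_+$ differ from $\tilde\xi_+$ by a multiple of those of $h_+$. Estimate \eqref{E:ray} gives $\Theta\le C$ at $r=N^{-1/2}$, and Lemma \ref{L:prop}(b) extends this to the rest of the ray. Lemma \ref{L:prop}(a) then bounds $|\psi_+|_\circ$ on the arc $r=1/N$. We construct $\psi_-$ from the left ray in the same way.

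\emph{Step 3: matching above the pole.} By \eqref{E:solv}, the homogeneous solution $\psi_+-\psi_-$ has zero bracket with $\psi_{\pm k}$. By Lemma \ref{L:modes} there are unique $\alpha_\pm$ with
$$\psi_++\alpha_+h_+=\psi_-+\alpha_-h_-=:\psi^\flat.$$
At $\zeta=\ri/N$ the functions $\psi_\pm$ have $z=O(1/N)$ and $\phi=O(N^{-1/2})$. By \eqref{E:exp}, the functions $h_\pm$ have $z=-2\ri+O(1/N)$ and $\phi=\mp2\kappa+O(1)$ there. Hence $|\alpha_\pm|\le C/N$. By \eqref{E:outer}, $\alpha_\pm h_\pm$ obeys \eqref{E:ray} on its own ray. So $\psi^\flat$ satisfies the bounds of Step 2 on both rays and on the arc. Its data at $\zeta_\pm$ determine $\beta^\pm_{-\om}$, which is bounded by \eqref{E:beta}, \eqref{E:match} and reality. Uniqueness follows from Step 1 and $[h_+,h_-]\ne0$.

\emph{Step 4: the rest of $\Sigma$.} Every other point with $r\ge1/N$ lies vertically above a point of the rays or of the arc. Along the connecting segment $1/w^\circ=e^{Nd}$ grows at the rate $2N$. Lemma \ref{L:prop}(a) gives $|\psi^\flat|_\circ\le C/w^\circ$, and (c) provides $G_\om$ and the bounds of the second column. It remains to check the first column for $r\ge1/N$. For $r\ge N^{-1/2}$ it follows from \eqref{E:ray}. For $1/N\le r\le N^{-1/2}$ the bound $\Theta\le C$ controls $\phi$ and $\phi'$, and for the first component of $\psi^\flat$ it gives
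$$|v|\le\frac C{Nr}\le CA,\qquad\frac{|v|}r+|v'|\le\frac C{Nr^2}+Cr^3\bar J\le CB.$$
The term $g'+qg$ was bounded in the proof of (c), and $\cL_\om\psi$ is controlled by \eqref{E:gauge}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

We regard $W^0$ as a parameter and
$$\mathbf x=(\beta^+,\beta^-,S^0,\Omega,W^m,S^m,\What,\Shat,G,\psi)$$
as the unknown. We impose \eqref{E:loc} together with
\begin{gather}
\Pi_0\,\pa_yv_\pm(0)=\Pi_0\,\phi_\pm(0)=0,\qquad\Pi_0(\mathsf M-2)=\Pi_0(\mathsf E+\tfrac23)=0,\label{E:c0}\\
\Pi_m\big(Z_+(0)-Z_-(0)\big)=0,\label{E:cm}\\
\Pi_h\big(Z_{\rm loc}(\zeta_\pm)-Z_\pm(y_\pm)\big)=0,\label{E:ch}\\
(1-\Pi_h)\big(Z_{\rm loc}(\ri a)-Z_+(0)\big)=0.\label{E:ct}
\end{gather}
Here $\pa_yv_\pm$ and $\phi_\pm$ are components of $Z_\pm$. Equations \eqref{E:c0} and \eqref{E:cm} take values in real functions in $\cA_0$. For \eqref{E:ch} we use the norm $\sum w_\om(\zeta_\pm)|\cdot|_*$, which is allowed by \eqref{E:match}. For \eqref{E:ct} we use $\sum w_\om(\ri a)|\cdot|_\circ$, which is allowed because $\rho/2+a<30$.

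\emph{Step 1: solution of the system.} By Lemmas \ref{L:CK}--\ref{L:nonlin} the system has the form $F(\mathbf x,W^0)=0$ with an $\eps$-analytic $F$. The derivative $D_{\mathbf x}F(0)$ couples only the frequencies $\om$ and $-\om$, and it is triangular:
\begin{itemize}
\item For $|\om|<\om_0$, Lemma \ref{L:low} solves \eqref{E:c0} for $\beta^\pm$, $S^0$ and $\Omega$.
\item For $\om_0<|\om|\le\om_1$, Lemma \ref{L:mid} solves \eqref{E:cm} for $\beta^\pm$, $W^m$ and $S^m$.
\item For $\om<-\om_1$, Lemma \ref{L:high} solves \eqref{E:loc} and \eqref{E:ch} for $\beta^\pm_{-\om}$, $\What_\om$, $\Shat_\om$, $G_\om$ and $\psi_\om$.
\item The medium and the tails are then known. For $\om\ge-\om_1$, Lemma \ref{L:cauchy} solves \eqref{E:loc} and \eqref{E:ct} for $G_\om$ and $\psi_\om$.
\end{itemize}
All norms are sums over $\om$, and all bounds are uniform. Hence $\|D_{\mathbf x}F(0)^{-1}\|\le C$. By Cauchy's estimate, $DF$ has the Lipschitz constant $C/\eps$ on a ball of radius $\eps/C$. The contraction principle gives a locally unique solution $\mathbf x(W^0)$, which is $\eps$-analytic.

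We take $W^0(x)=\eps^2V_0(\eps x)$. For small $\eps$ this function lies in the range of $\Pi_0$, and its norm $O(\eps^2)$ is below $\eps/C$. Hence $\|\mathbf x\|\le C\eps^2$.

\emph{Step 2: the tails match.} For $s$ near the real axis, $\Sigma$ contains a path from $\ri a$ to $\zeta_\pm$ that avoids the pole, namely the polygon through $\ri a/2$ and $\zeta_\pm/2$. In the variable $y=\zeta-\ri a$ it lies on the boundary of the convex, pole-free polygon $K_\pm$ with the vertices
$$0,\quad-\ri a/2,\quad\zeta_\pm/2-\ri a,\quad y_\pm,\quad\pm L.$$
Let $\Phi_\pm$ be the map from Cauchy data at $0$ to Cauchy data at $y_\pm$ given by Lemma \ref{L:CK} on $K_\pm$. All the data in \eqref{E:ch} and \eqref{E:ct} are $O(\eps^2)$ in $\cA_{10}$. Uniqueness for the Cauchy problem, along the path $Y(\zeta,s)$ and along the other two sides of $K_\pm$, gives
\begin{equation}\label{E:flow}
Z_{\rm loc}(\zeta_\pm)=\Phi_\pm(Z_{\rm loc}(\ri a)),\qquad Z_\pm(y_\pm)=\Phi_\pm(Z_\pm(0)).
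\end{equation}

Let $Z,\tilde Z$ be $O(\eps^2)$ in $\cA_{10}$, and let $\Phi$ be one of $\Phi_\pm$. We claim that
\begin{equation}\label{E:claim}
\Pi_h\big(\Phi(Z)-\Phi(\tilde Z)\big)=0\quad\Longrightarrow\quad\|\Pi_h(Z-\tilde Z)\|_{[-1,1]}\le C\eps^2\|Z-\tilde Z\|_{[-1,1]}.
\end{equation}
To see this, put $\Delta_1=\Phi(Z)-\Phi(\tilde Z)$ and apply Lemma \ref{L:CK} from $y_\pm$ back to $0$. The derivative of this map at the unperturbed soliton preserves frequencies, and $\Pi_h\Delta_1=0$. Hence
$$\|\Pi_h(Z-\tilde Z)\|_{[-1,1]}\le\|\Pi_h(Z-\tilde Z)\|_{\{2\}}\le C\eps^2\|\Delta_1\|_{[1,3]}.$$
As $\Delta_1$ has only frequencies $\om\ge-\om_1$, we have
$$\|\Delta_1\|_{[1,3]}\le e^{3\om_1}\|\Delta_1\|_{\{0\}}\le C\|Z-\tilde Z\|_{[-1,1]},$$
again by Lemma \ref{L:CK}. This proves \eqref{E:claim}.

By \eqref{E:ch} and \eqref{E:flow}, the claim applies to $Z_{\rm loc}(\ri a)$ and $Z_+(0)$ with $\Phi_+$. By \eqref{E:ct} their difference lies in the range of $\Pi_h$, so it vanishes for small $\eps$. Equation \eqref{E:ch} at $\zeta_-$ now shows that the claim applies to $Z_+(0)$ and $Z_-(0)$ with $\Phi_-$. The jump $\Delta:=Z_+(0)-Z_-(0)$ is real, so its positive and negative frequencies have the same norm in $\cA_1$. With \eqref{E:cm} we get
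\begin{equation}\label{E:jump}
\|(1-\Pi_0)\Delta\|_{[-1,1]}\le C\eps^2\|\Delta\|_{[-1,1]}.
\end{equation}

It remains to estimate $\Pi_0\Delta$. Its components $\pa_yv$ and $\phi$ vanish by \eqref{E:c0}. Integrating \eqref{E:cons} over the two half lines and using \eqref{E:c0}, we find that the jumps of $\mathfrak p$ and $\mathfrak j$ at $y=0$ are annihilated by $\Pi_0$. The derivatives of $\mathfrak p$ and $\mathfrak j$ with respect to the Cauchy data, at the soliton and $y=0$, are
$$\pa_y\phi\qquad\text{and}\qquad c\,\pa_s\phi+\tfrac2c\,\pa_y\phi-2v.$$
The jumps differ from these expressions in $\Delta$ by at most $C\eps^2\|\Delta\|_{[-1,1]}$ in $\cA_0$. So the two remaining components of $\Pi_0\Delta$ obey the same bound. Together with \eqref{E:jump} this yields $\Delta=0$.

Thus $U_+$ and $U_-$ form one real analytic solution of \eqref{E:U} on $\R^2$. The estimate of $U-Q$ follows from Lemmas \ref{L:CK} and \ref{L:tail}, since $\mu>1/2$.

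\emph{Step 3: the size of the corrections.} The maps $W^0\mapsto W$ and $W^0\mapsto S$ are $\eps$-analytic. Their Taylor terms of degree $j$, evaluated at our $W^0$, therefore have norm at most $C\eps(C\eps)^j$. The system commutes with translations in $s$, and by local uniqueness so do these maps. Let $n_0\ge1$ bound the degree of $V_0$. Then the terms of degree $j$ contain only frequencies $|\om|\le jn_0\eps$. In the original variable $x$ they are thus bounded by $C\eps(Ce^{n_0R}\eps)^j$ for $|\Im x|\le R$.

Summing over $j\ge1$ gives $|\sigma-\sigma_0|\le C\eps^2$. By \eqref{E:medium}, $W-W^0$ has no frequency with $|\om|<\om_*$, so its terms of degree $j<\om_*/(n_0\eps)$ vanish. By \eqref{E:scale},
$$|V-V_0|\le C\eps^{-1}(Ce^{n_0R}\eps)^{\om_*/(n_0\eps)}\le e^{-1/\eps}$$
for small $\eps$. This completes the proof of Theorem \ref{T:main}.\hfill$\square$

\section{Discussion}\label{S:disc}

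Theorem \ref{T:main} applies, for instance, to the potential $V_0(x)=2(\cos x+1)$ with $\sigma_0=-1$ used in the numerical examples of \cite{DH17}. The proof leaves the Fourier coefficients of $V_0$ with index $|n|<\om_*/\eps$ exactly as they are. Since $R$ is arbitrary, Corollary \ref{C:dense} also holds in every $C^m$-norm for $V_0\in C^m$. Consequently, a nonexistence theorem for traveling solitons cannot hold on any open set of coefficients $(V,\sigma)$ that contains a pair with constant $\sigma<0$. This is compatible with the expectation in \cite{PS08} that a typical medium has none, because our media satisfy infinitely many conditions.

The construction has definite limits. The medium depends on the soliton, that is, on $\eps$ and $c$. Both coefficients are tuned, because \eqref{E:Mel} imposes two independent conditions at each resonant frequency, and we do not know whether $\sigma$ can be kept exactly constant. The solitons are narrow and fast. They are not the broad gap solitons of the coupled mode equations in \cite{DH17,PS08}, and whether those can be made exact by tuning the medium remains open. Stability is not addressed here.

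\end{document}
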